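\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spa}{span}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the sharp bound for $3$-distance binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Djaljapayan, Huang and Yu recently proved that, for $n\ge24$, a subset of $\{-1,1\}^n$ with at most three Hamming distances has at most $\binom n3+n$ elements. We give a shorter, self-contained proof for the same range of $n$. One linear programming estimate and one family of polynomial relations replace their analysis by distance sums, and the hardest case is finished by a brief argument about ideals.
\end{abstract}

\section{Introduction}

A subset of a metric space is an \emph{$s$-distance set} if its pairs of distinct points realize at most $s$ distances. How large can such a set be? In $\R^n$ the standard upper bound is $\binom{n+s}{s}$ \cite{BBS}. In the cube $\{-1,1\}^n$, where the distance $d(x,y)$ counts the coordinates in which $x$ and $y$ differ, it is Delsarte's bound $\sum_{i\le s}\binom ni$ \cite{Delsarte}. For fixed $s\ge2$ and large $n$, the true maximum in the cube is conjectured to be $\binom ns+\binom n{s-2}+\cdots$.

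Barg and Musin \cite{BM} and Musin and Nozaki \cite{MN} confirmed this value for $s=3,4$ in finite ranges of $n$. Barg, Glazyrin, Kao, Lai, Tseng and Yu \cite{BGKLTY} settled $s=2$. Dong, Gao, Liu, Ouyang and Zhou \cite{DGLOZ} proved the bound when the distances are fixed and $n$ is large; see also Zhu and Tian \cite{ZT} for consecutive even distances. The case $s=3$, with arbitrary distances, is the following theorem of Djaljapayan, Huang and Yu.

\begin{theorem}[\cite{DHY}]\label{thm_main}
Let $n\ge24$ and $0<d_1<d_2<d_3\le n$. If all distances between distinct vectors of $\F\subseteq\{-1,1\}^n$ lie in $\{d_1,d_2,d_3\}$, then
\[
|\F|\le\binom n3+n.
\]
\end{theorem}

The vectors with one or three coordinates equal to $1$ give equality. The statement fails for $n=23$, where the dual Golay code has three distances and $2048$ words.

The only earlier proof we know is that of \cite{DHY}. It separates cases by the value of $d_1+d_2+d_3$ and the parity of $n$, and treats them with several specially chosen kernels and a trace estimate. Its last case needs three dimension lemmas, which rest on two perturbation arguments and a norm estimate for symmetric tensors.

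Our proof makes three simplifications, stated here in terms of the coefficients $c_0,c_1,c_2$ of the annihilator polynomial \eqref{eq_P}.
\begin{itemize}
\item The relations that \cite{DHY} constructs for its last case exist for all distances. We use them whenever $c_1\ne c_2$ or $c_2\le0$, and for $c_2\neq6$ they give the bound at once.
\item When $c_1=c_2>0$, a single linear programming estimate leaves just one possible polynomial, of the type that belongs to the Golay code.
\item The three dimension lemmas become one. Its proof takes a minimal counterexample and counts maximal ideals, with no perturbation or estimate.
\end{itemize}

Several ingredients come from \cite{DHY}, and all are proved again below. The three lemmas of Section~\ref{sec_prelim} adapt arguments from Lemma~2.3 and Theorems~3.2 and~3.1 of that paper. The spaces $U,V$, the maps $T_i$ and the symmetry \eqref{eq_flat} come from its Section~6. The integrality argument that ends Section~\ref{sec_equal} appears in its Theorem~5.2, and follows the method of Larman, Rogers and Seidel \cite{LRS}.

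Section~\ref{sec_prelim} sets up the basic identity. Sections~\ref{sec_equal}, \ref{sec_generic} and~\ref{sec_last} rule out a counterexample in three cases, and Section~\ref{sec_remarks} contains some remarks. The dimension lemma is proved in Appendix~\ref{app}.

\section{The expansion identity and three reductions}\label{sec_prelim}

Suppose that Theorem~\ref{thm_main} is false. After deleting vectors, we may fix a counterexample $\F$ of size exactly
\[
N=1+n+\binom n3.
\]
We keep this $\F$ until the end of Section~\ref{sec_last}. Put $\alpha_i=n-2d_i$, so that $\langle x,y\rangle\in\{\alpha_1,\alpha_2,\alpha_3\}$ for distinct $x,y\in\F$.

For $S\subseteq[n]$ let $\chi_S(x)=\prod_{i\in S}x_i$. If $f$ is a quadratic polynomial, each column of the matrix $(f(\langle x,y\rangle))_{x,y\in\F}$ is a combination of the $\chi_S$ with $|S|\le2$. Hence
\begin{equation}\label{eq_rank}
\operatorname{rank}\bigl(f(\langle x,y\rangle)\bigr)_{x,y\in\F}\le1+n+\binom n2<\frac N2.
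\end{equation}

\begin{lemma}\label{lem_even}
All three $d_i$ are even integers.
\end{lemma}
\begin{proof}
At least $N/2$ vectors of $\F$ have the same value of $\chi_{[n]}$, and their mutual distances are even. If they realized at most two distances, a quadratic $f$ would give a nonsingular diagonal submatrix on these vectors, contrary to \eqref{eq_rank}.
\end{proof}

Following Delsarte \cite{Delsarte}, define $c_0,c_1,c_2$ by
\begin{equation}\label{eq_P}
P(t):=\prod_{i=1}^3(t-\alpha_i)=c_0+c_1t+c_2\,\frac{t^2-n}{2}+6\,\frac{t^3-(3n-2)t}{6},
\end{equation}
and put $c_3=6$ and $c_k=0$ for $k\ge4$. With $\sigma=d_1+d_2+d_3$, we have
\begin{equation}\label{eq_c}
\begin{gathered}
c_0=-\alpha_1\alpha_2\alpha_3-n\sum_i\alpha_i,\qquad
c_1=3n-2+\sum_{i<j}\alpha_i\alpha_j,\\
c_2=-2\sum_i\alpha_i=4\sigma-6n.
\end{gathered}
\end{equation}
Let $\lambda=P(n)=8d_1d_2d_3>0$ and $\theta=\lambda/N$. Then
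\begin{equation}\label{eq_diag}
\theta N=c_0+c_1n+c_2\binom n2+6\binom n3.
\end{equation}

At $t=\langle x,y\rangle$, the polynomial multiplying $c_k$ in \eqref{eq_P} equals $\sum_{|S|=k}\chi_S(x)\chi_S(y)$. For $u\in\R^{\F}$ write $\hat u(S)=\sum_{x\in\F}u(x)\chi_S(x)$. Since the matrix $(P(\langle x,y\rangle))_{x,y\in\F}$ is $\lambda I$, all $u,v\in\R^\F$ satisfy
\begin{equation}\label{eq_key}
\lambda u=\sum_Sc_{|S|}\hat u(S)\chi_S\quad\text{on }\F,
\qquad
\lambda\langle u,v\rangle=\sum_Sc_{|S|}\hat u(S)\hat v(S).
\end{equation}
The function $x_iu$ has the same norm as $u$, and $\widehat{x_iu}(S)=\hat u(S\triangle\{i\})$. We abbreviate $\hat u(\{i,j\})$ to $\hat u(ij)$.

\begin{lemma}\label{lem_twelve}
We have $c_2\le12$.
\end{lemma}
\begin{proof}
Assume $c_2>0$. As $1+n+\binom n2+\binom{n-2}3<N$, some $u\ne0$ has $\hat u(S)=0$ for all $|S|\le2$ and for all triples $S$ disjoint from $\{1,2\}$. Apply \eqref{eq_key} to $x_1u$, $x_2u$ and $u$:
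\[
2\lambda\|u\|^2=\lambda\|x_1u\|^2+\lambda\|x_2u\|^2
\ge c_2\sum_{|S|=3}\hat u(S)^2=\frac{c_2}6\,\lambda\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_const}
The numbers $c_0,c_1,\theta$ are not all equal.
\end{lemma}
\begin{proof}
Otherwise $c_0>0$, and \eqref{eq_diag} gives $3c_2=(c_0-6)(n-2)$. By \eqref{eq_c}, this reads
\[
12(\sigma-n-1)=c_0(n-2).
\]
Recall that $\sigma$ is even. If $n$ is even, then $4\mid c_0$ by \eqref{eq_c}, so $8$ divides the right side but not the left. If $n$ is odd, then $8\mid c_0$, so $c_2\ge2(n-2)/3>12$, contrary to Lemma~\ref{lem_twelve}.
\end{proof}

\section{When the middle coefficients are equal and positive}\label{sec_equal}

In this case we show that $c_0,c_1,c_2$ are small enough to force $P(-1)=0$.

\begin{theorem}\label{thm_equal}
There is no counterexample with $c_1=c_2>0$.
\end{theorem}
\begin{proof}
Write $c=c_1=c_2$ and $r=\max\{0,-c_0\}$. By \eqref{eq_c} and Lemma~\ref{lem_twelve},
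\[
2\le c\le12,\qquad r\le|\alpha_1\alpha_2\alpha_3|,\qquad
\sum_i\alpha_i^2=6n-4+\frac{c^2}4-2c\le6n+8.
\]
The AM--GM inequality therefore gives
\begin{equation}\label{eq_r}
r^2\le(2n+3)^3\le12(n-1)(n-2)^2.
\end{equation}
The last inequality reads $132651\le133584$ at $n=24$, and the ratio of its left side to its right side decreases with $n$.

\medskip\noindent\textbf{Step 1: the linear programming estimate.}
Let $\mu_R$ be the mean of $\chi_R$ on $\F$, and let $m_k=\sum_{|R|=k}\mu_R^2$, so that $m_0=1$. Taking $u=v=\chi_S$ in \eqref{eq_key} gives $\theta=\sum_Rc_{|S\triangle R|}\mu_R^2$. Sum this over all $S$ of size $0$, $1$ and $2$ in turn, dropping some nonnegative terms in the last two sums:
\begin{align*}
\theta-c_0&=cm_1+cm_2+6m_3,\\
n(\theta-c)&\ge-rm_1+6(n-2)m_2,\\
\tbinom n2(\theta-c)&\ge(n-1)\bigl(c+3(n-2)\bigr)m_1+\bigl(2(n-2)c-r\bigr)m_2+18(n-3)m_3.
\end{align*}
Add $\frac r{6(n-2)}$ times the second line to the third. By \eqref{eq_r}, the resulting coefficient of $m_1$ is at least $(n-1)(c+n-2)\ge2(n-2)c$. That of $m_2$ is $2(n-2)c$, and that of $m_3$ is at least $12(n-2)$. Comparison with the first line gives
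\begin{equation}\label{eq_lp}
\left(\binom n2+\frac{nr}{6(n-2)}\right)(\theta-c)\ge2(n-2)(\theta-c_0)\ge0.
\end{equation}
In particular $c_0\le\theta$ and $c\le\theta$. Now \eqref{eq_diag} yields $\theta\binom n3\le\theta\binom n2+6\binom n3$, that is,
\begin{equation}\label{eq_seven}
\theta\le\frac{6(n-2)}{n-5}<7.
\end{equation}
So the integers $c_0$ and $c$ are at most $6$. Moreover $\theta-c<5$ and $\theta-c_0\ge r$, so \eqref{eq_lp} gives $2(n-2)r\le5\binom n2+r$. Hence $r<2n$.

\medskip\noindent\textbf{Step 2: integrality.}
By \eqref{eq_P} and Step 1,
\[
P(0)=c_0-\frac{nc}2<0,\qquad P(-2)=6n-12+c_0-\frac{nc}2>n-12>0.
\]
The roots of $P$ are integers, so one of them is $-1$. By Lemma~\ref{lem_even} we get $n\equiv3\pmod4$, and then $c=4\sigma-6n\equiv6\pmod8$. Thus $c=6$, and \eqref{eq_P} becomes
\[
P(t)=(t+1)\bigl((t+1)^2-b\bigr),\qquad b=3n-5.
\]
It follows that
\[
\left(\frac{(\langle x,y\rangle+1)^2}{b}\right)_{x,y\in\F}=\frac{(n+1)^2}{b}\,I+B,
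\]
where $B$ has entries in $\{0,1\}$. The left side is singular by \eqref{eq_rank}. A rational eigenvalue of an integer matrix is an integer, so $b$ divides $(n+1)^2$. Since $9(n+1)^2=(b+8)^2$, it also divides $64$. But $b\ge67$.
\end{proof}

\section{When one coordinate gives enough relations}\label{sec_generic}

Let $V$ be the space of polynomials in $\spa\{\chi_S:|S|\in\{1,3\}\}$ that vanish on $\F$, and let
\[
U=\{u\in\R^\F:\hat u(S)=0\text{ whenever }|S|\in\{1,3\}\}.
\]
The matrix $(\chi_S(x))_{x\in\F,\,|S|\in\{1,3\}}$ has rank $N-\dim U=n+\binom n3-\dim V$. Therefore
\begin{equation}\label{eq_uv}
\dim U>\dim V.
\end{equation}
We contradict this by producing elements of $V$ from elements of $U$.

For $u\in U$ and $i\in[n]$, the identity \eqref{eq_key} gives two expressions for $\lambda x_iu$. We may expand $x_iu$ directly, or expand $u$ and multiply by $x_i$, using $x_i^2=1$. Both involve only degrees $1$ and $3$, so their difference lies in $V$. This difference is
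\begin{equation}\label{eq_T}
\begin{aligned}
T_iu={}&(c_1-c_0)\hat u(\emptyset)x_i+(c_1-c_2)\sum_{j\ne i}\hat u(ij)x_j\\
&+(6-c_2)\sum_{|S|=2,\ i\notin S}\hat u(S)x_i\chi_S
+6\sum_{|S|=3,\ i\notin S}\hat u(S\cup\{i\})\chi_S.
\end{aligned}
\end{equation}
No monomial occurs twice on the right side.

\begin{lemma}\label{lem_zero}
If $u\in U$ satisfies $(c_1-c_0)\hat u(\emptyset)=0$ and $\hat u(S)=0$ for all $|S|=2$, then $u=0$.
\end{lemma}
\begin{proof}
By \eqref{eq_key}, $\lambda u$ is the constant $c_0\hat u(\emptyset)$. If $u\ne0$, then $\hat u(\emptyset)\ne0$, so $c_1=c_0$. Summing over $\F$ also gives $\lambda=c_0N$. This contradicts Lemma~\ref{lem_const}.
\end{proof}

\begin{theorem}\label{thm_generic}
There is no counterexample with $c_2\notin\{c_1,6\}$ or with $c_1=c_2\le0$.
\end{theorem}
\begin{proof}
By \eqref{eq_uv}, some nonzero $u\in U$ has $T_1u=0$. In particular $(c_1-c_0)\hat u(\emptyset)=0$. If $c_2\notin\{c_1,6\}$, then \eqref{eq_T} also gives $\hat u(S)=0$ for all $|S|=2$, contrary to Lemma~\ref{lem_zero}. If $c_1=c_2\le0$, then \eqref{eq_key} gives the contradiction
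\[
\lambda\|u\|^2=c_1\hat u(\emptyset)^2+c_2\sum_{|S|=2}\hat u(S)^2\le0.\qedhere
\]
\end{proof}

\section{The last case: $c_2=6$ and $c_1\ne6$}\label{sec_last}

The third term of \eqref{eq_T} now vanishes, and we use all the maps $T_i$ together. Their linear parts form a symmetric matrix, and their cubic parts form a symmetric $4$-linear form. The next lemma, proved in Appendix~\ref{app}, counts relations of this shape.

For a symmetric $4$-linear form $F$ on $\R^n$ and $a\in\R^n$, write $Fa=F(a,\cdot,\cdot,\cdot)$. Trilinear forms carry the inner product $\langle C,C'\rangle=\sum_{j,k,l}C(e_j,e_k,e_l)C'(e_j,e_k,e_l)$, where $e_1,\dots,e_n$ is the standard basis.

\begin{lemma}\label{lem_dim}
Let $U$ be a finite-dimensional real vector space. Let $u\mapsto Q_u$ be an injective linear map from $U$ to the symmetric $n\times n$ matrices, and let $u\mapsto F_u$ be a linear map from $U$ to the symmetric $4$-linear forms on $\R^n$. Suppose that, for some $\kappa\ne0$ and all $u,v\in U$,
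\begin{equation}\label{eq_flat}
\kappa\langle Q_ua,Q_vb\rangle+\langle F_ua,F_vb\rangle\quad\text{is symmetric in }a,b\in\R^n.
\end{equation}
Then the pairs $(Q_ua,F_ua)$, with $u\in U$ and $a\in\R^n$, span a space of dimension at least $\dim U$.
\end{lemma}

\begin{theorem}\label{thm_last}
There is no counterexample with $c_2=6$ and $c_1\ne6$.
\end{theorem}
\begin{proof}
For $u\in U$, let $Q_u$ have all diagonal entries $(c_1-c_0)\hat u(\emptyset)$ and off-diagonal entries $(c_1-6)\hat u(ij)$. By Lemma~\ref{lem_zero}, the map $u\mapsto Q_u$ is injective. Let $F_u(e_i,e_j,e_k,e_l)$ be $\hat u(\{i,j,k,l\})$ if the four indices are distinct, and $0$ otherwise. Then \eqref{eq_T} reads
\[
T_iu=\langle Q_ue_i,x\rangle+F_u(e_i,x,x,x).
\]
The pair $(Q_ue_i,F_ue_i)$ thus lists the coefficients of $T_iu$, up to repetition and a fixed scaling. So the span of these pairs has dimension at most $\dim V$. Once \eqref{eq_flat} is verified, Lemma~\ref{lem_dim} contradicts \eqref{eq_uv}.

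Fix $u,v\in U$. For $i\ne j$ put $Z_{ij}=\sum_{k\ne i,j}\hat u(ik)\hat v(jk)$, and write $\equiv$ for equality up to terms symmetric in $i$ and $j$. By \eqref{eq_key},
\[
0\equiv\lambda\langle x_iu,x_jv\rangle
=\sum_{|S|\in\{1,3\}}c_{|S|}\,\hat u(S\triangle\{i\})\,\hat v(S\triangle\{j\}).
\]
The terms on the right fall into four groups.
\begin{itemize}
\item The sets $R\cup\{i\}$ and $R\cup\{j\}$, with $i,j\notin R$, together contribute
\[
c_{|R|+1}\bigl(\hat u(R)\hat v(R\cup\{i,j\})+\hat u(R\cup\{i,j\})\hat v(R)\bigr)\equiv0.
\]
\item The singletons avoiding $i$ and $j$ contribute $c_1Z_{ij}$.
\item The triples containing $i$ and $j$ contribute $6Z_{ji}\equiv-6Z_{ij}$.
\item The triples avoiding $i$ and $j$ contribute $\langle F_ue_i,F_ve_j\rangle$.
\end{itemize}
Hence $(c_1-6)Z_{ij}+\langle F_ue_i,F_ve_j\rangle\equiv0$. Since $Q_u$ and $Q_v$ have constant diagonals, we also have $\langle Q_ue_i,Q_ve_j\rangle\equiv(c_1-6)^2Z_{ij}$. By bilinearity, \eqref{eq_flat} holds with $\kappa=1/(c_1-6)$.
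\end{proof}

Theorems~\ref{thm_equal}, \ref{thm_generic} and~\ref{thm_last} cover every pair $(c_1,c_2)$. This proves Theorem~\ref{thm_main}.

\section{Concluding remarks}\label{sec_remarks}

The threshold $24$ can be read off from Section~\ref{sec_equal}. The strict inequality in \eqref{eq_seven} needs $n>23$, and the divisibility $3n-5\mid64$ holds for the last time at the Golay length $n=23$.

Relations analogous to \eqref{eq_T} can be written down for any number $s$ of distances. However, Lemma~\ref{lem_dim} depends on their having just two homogeneous parts, one of them given by a symmetric matrix. We do not know a substitute for it when $s\ge4$.

\appendix
\section{Proof of Lemma~\ref{lem_dim}}\label{app}

For $\kappa<0$, the lemma is in substance what Lemmas~6.3--6.5 of \cite{DHY} prove. Condition \eqref{eq_flat} says that $(a,u)\mapsto(Q_ua,F_ua)$ is a \emph{flat bilinear form} in the sense of Moore \cite{Moore}. Step~1 below keeps the annihilator count of \cite[Lemma~6.5]{DHY}, but minimality takes the place of the maximal-rank argument used there and in Moore's work. Step~3 is the familiar comaximality argument from the Chinese remainder theorem.

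\begin{proof}
Put $T(a,u)=(Q_ua,F_ua)$. For a subspace $K\subseteq U$, let $W(K)$ be the span of all $T(a,u)$ with $a\in\R^n$ and $u\in K$. Suppose that $\dim W(U)<\dim U$. Passing to a subspace, we may assume that $\dim W(K)\ge\dim K$ for every proper subspace $K$ of $U$. On $W=W(U)$ consider the symmetric bilinear form
\[
g\bigl((\ell,C),(\ell',C')\bigr)=\kappa\langle\ell,\ell'\rangle+\langle C,C'\rangle.
\]

\noindent\textbf{Step 1: $g$ vanishes on $W$.}
Fix $a\in\R^n$, and let $K$ be the kernel of the map $U\to W^*$ given by $u\mapsto g(T(a,u),\cdot)$. For $u\in U$, $v\in K$ and $b\in\R^n$, condition \eqref{eq_flat} gives
\[
g(T(a,u),T(b,v))=g(T(b,u),T(a,v))=0.
\]
So the image of this map annihilates $W(K)$, and
\[
\dim W(K)\le\dim W-(\dim U-\dim K)<\dim K.
\]
By minimality $K=U$. As $a$ was arbitrary, $g=0$.

\medskip\noindent\textbf{Step 2: a ternary product.}
Every $(\ell,C)\in W$ now satisfies $\kappa\|\ell\|^2+\|C\|^2=0$, so $\ell=0$ if and only if $C=0$. Thus $W$ is the graph of an injective linear map $\ell\mapsto C_\ell$ defined on $E=\sum_u\im Q_u$. In particular $\dim E=\dim W<\dim U$.

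For $x,y,z\in\R^n$, define $[x,y,z]\in E$ by
\[
\langle\ell,[x,y,z]\rangle=C_\ell(x,y,z)\qquad\text{for all }\ell\in E.
\]
This product is symmetric and trilinear. Its values span $E$, because $\ell\mapsto C_\ell$ is injective. The expression $\langle Q_ua,[x,y,z]\rangle=F_u(a,x,y,z)$ is symmetric in $a$ and $x$, so
\begin{equation}\label{eq_ideal}
Q_ux=0\quad\Longrightarrow\quad Q_u[x,y,z]=0.
\end{equation}
In particular, if $x\in E^\perp=\bigcap_u\ker Q_u$, then $[x,y,z]\in E\cap E^\perp=\{0\}$. Hence $E=[E,E,E]$, where a product of subspaces means the span of the products of their elements.

\medskip\noindent\textbf{Step 3: maximal ideals.}
Call a subspace $I\subseteq E$ an \emph{ideal} if $[I,E,E]\subseteq I$. Sums and intersections of ideals are ideals. If ideals $I,J,J'$ satisfy $I+J=I+J'=E$, then
\[
E=[I+J,\,I+J',\,E]\subseteq I+(J\cap J').
\]
By induction, distinct maximal proper ideals $I_1,\dots,I_k$ satisfy $I_k+(I_1\cap\dots\cap I_{k-1})=E$. Each new maximal ideal therefore lowers the dimension of the intersection, so there are only finitely many of them. A real vector space is not a finite union of proper subspaces, so some $x\in E$ lies in no proper ideal.

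Since $\dim U>\dim E$, there is $u\ne0$ with $Q_ux=0$. By \eqref{eq_ideal}, $E\cap\ker Q_u$ is an ideal. It contains $x$, so it equals $E$. Thus $Q_u$ vanishes on both $E$ and $E^\perp$, which contradicts the injectivity of $u\mapsto Q_u$.
\end{proof}

\end{document}
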